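# Linear Fractional Recurrences: Invariant Curves, Rotation Domains and Real Entropy

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

This paper concerns the rational surface automorphisms which come from the birational maps
$$f=f_{a,b}:(x,y)\mapsto\Big(y,\ \frac{y+a}{x+b}\Big).$$
Let $\mathcal Y$ be $\mathbf P^1\times\mathbf P^1$ blown up at $(\infty,\infty)$, or equivalently $\mathbf P^2$ blown up at two points. On $\mathcal Y$, the map $f$ contracts the line $y=-a$ to $q=(-a,0)$, blows up $p=(-b,-a)$ to the line $x=-a$, and is biregular elsewhere. Put $q_k=f^kq$, and let $\mathcal V_n$ be the set of parameters for which this orbit first reaches $p$ at time $n$.

Bedford and Kim [BK1] proved that $f$ is birationally equivalent to an automorphism exactly when $(a,b)$ lies in some $\mathcal V_n$. The automorphism acts on the blowup $\mathcal X$ of $\mathcal Y$ at $q_0,\dots,q_n$, and its characteristic polynomial on $\operatorname{Pic}(\mathcal X)$ is
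$$\chi_n(t)=t^{n+1}(t^3-t-1)+t^3+t^2-1 .$$
The entropy is positive exactly when $n\ge7$. It is then $\log\lambda_n$, where $\lambda_n>1$ and $\lambda_n^{-1}$ are the only roots of $\chi_n$ off the unit circle. Starting from these facts, we give short proofs of the two main theorems of the sequel [BK2]. The second theorem needs a correction.

**Theorem A.** *Some $f_{a,b}$ is an automorphism of positive entropy which leaves no curve invariant.*

A *rotation domain centered at a fixed point* is a connected invariant neighborhood on which $f$ is holomorphically conjugate to a linear rotation of infinite order about that point. Its *rank* is the dimension of a generic orbit closure. Set
$$\mathcal E=\{(1+t,\ t-t^{-1}):t^4=-1\}.$$

**Theorem B.** *Suppose that $f_{a,b}$ is equivalent to an automorphism of positive entropy, that it has an invariant curve, and that $(a,b)\notin\mathcal E$. Then exactly one of the following holds.*

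*(i) One of the two fixed points is the center of a rank 1 rotation domain.*

*(ii) The parameters are real, and the restriction $f_R$ to the real locus $\mathcal X_R$ has the same entropy as $f$. The unique measure of maximal entropy is supported on a subset of $\mathcal X_R$ of zero area.*

In [BK2] this is stated without excluding $\mathcal E$. That statement is false, and Theorem B is the strongest true form of it:

**Theorem C.** *The four parameters in $\mathcal E$ belong to $\mathcal V_{18}$. The corresponding maps have invariant curves and satisfy neither (i) nor (ii).*

The exceptions escape [BK2, Corollary 3.4] for the following reason. A primitive eighth root of unity is already a root of $\chi_2$. But on three cyclically permuted lines, $q$ can reach $p$ only at a time divisible by 3, and it does so at time 18.

The proofs in [BK2] use computer algebra to list the invariant cubics and to enumerate $\mathcal V_7,\dots,\mathcal V_{11}$. They obtain the real entropy from three pictured graphs and their transition matrices. Diller and Kim [DK] later gave a systematic homological proof of maximal entropy when the cubic has a cusp. The methods of [KK] and [KP], based on the fundamental group, also concern the cuspidal case.

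Our proofs need no machine computation and use no result of [BK2]. All $n\ge7$ are treated together. Theorem A follows from the observation that an invariant curve singles out one of the two fixed points, so that they cannot be Galois conjugate. For all three cubics, the real entropy comes from two homology relations obtained by sliding a vertical line.

Several ideas are borrowed. The intersection and genus computations in §1 and the small divisor argument of §5 follow [BK2]. The use of the 2-form and the Picard group of the cubic follows McMullen [M] and Diller [D], and the idea of the area argument is McMullen's. The cyclotomic factors of $\chi_n$ are determined in [BK2] and [GHM]. Computing with real exceptional circles, and reading signs from the order of points on the cubic, is the method of [DK]. Our double cover is modeled on the orientation cover of a pseudo-Anosov foliation.

Invariant curves are classified in §§1–3, and Theorem A is proved in §4. Alternatives (i) and (ii) are treated in §5 and §6 and assembled in §7. The Appendix proves Theorem C and is not needed for Theorems A and B.

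## §1. Invariant Curves

Throughout, $(a,b)\in\mathcal V_n$ with $n\ge7$, and $K$ is the canonical class of $\mathcal X$, so $K^2=6-n<0$. The strict transform of an invariant plane curve is invariant, so we work on $\mathcal X$.

The map $(x,y)\mapsto(y+b,x+b)$ conjugates $f_{a,b}^{-1}$ to $f_{a-b,-b}$ and exchanges the roles of $p$ and $q$. Thus $(a-b,-b)\in\mathcal V_n$. If $a=0$, then $q$ lies on the contracted line, and it is either fixed or equal to $p$. So $a\ne0$, and by symmetry $a\neq b$.

Let $Q_0$ be the exceptional curve over $q$, and let $\Sigma_2$ be the total transform of the exceptional curve over $(\infty,\infty)$. For $k\in\mathbf Z$ put $Q_k=f^kQ_0$ and $\Sigma_k=f^{k-2}\Sigma_2$. These divisors have intersection number 1 with $-K$, and $\Sigma_1,\Sigma_2,\Sigma_3,Q_0,\dots,Q_n$ form a basis of $\operatorname{Pic}(\mathcal X)$. On $\mathcal Y$, the maps $\Sigma_0\to\Sigma_1\to\dots\to\Sigma_4$ are
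$$(-b,u-b)\mapsto(u-b,\infty)\mapsto\{\text{direction }y/x=1/u\}\mapsto(\infty,1/u)\mapsto(1/u,0).\tag{1.1}$$
The fibers of the function $x$ over $\infty,\,-b,\,-a,\,0$ are, respectively,
$$\Sigma_2+\Sigma_3,\qquad\Sigma_0+Q_n,\qquad Q_0+Q_{n+1},\qquad\Sigma_5+Q_1.\tag{1.2}$$

Since $Q_0\cap Q_1=\Sigma_1\cap\Sigma_3=\emptyset$, no $Q_k$ or $\Sigma_k$ contains a fixed point. So the fixed points are $(z,z)$ and $(z',z')$, where $z,z'$ are the roots of
$$z(z+b)=z+a.\tag{1.3}$$
Neither root is $0$ or $-b$. The multipliers $\mu$ at $(z,z)$ have eigenvectors $(1,\mu)$ and satisfy
$$(z+b)\mu+z/\mu=1.\tag{1.4}$$

**Theorem 1.1.** *There is at most one invariant curve $C$. It is anticanonical, and $f$ permutes its $r$ components cyclically, where $r\in\{1,2,3,5\}$ and $r$ divides $n-6$.*

*Proof.* Let $C=C_0+\dots+C_{r-1}$ be a cycle of irreducible curves. The numbers $C\cdot Q_k$ and $C\cdot\Sigma_k$ do not depend on $k$, and by (1.2) they are equal. So $C\sim-mK$, and $m\ge1$ because $\mathcal X$ is rational. Two different cycles would have negative intersection, so $C$ is the only invariant curve.

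We have $C\cdot C_i=m^2(6-n)/r<0$. Hence the matrix $(C_i\cdot C_j)$ is strictly diagonally dominant, the classes $C_i$ are independent, and $t^r-1$ divides $\chi_n$. This means that the exponents $n+4,3,2$ agree modulo $r$ with $n+2,n+1,0$ in some order. Comparing their sums gives $r\mid n-6$. Thus $t^r-1$ divides $\chi_6=(t^2-1)(t^3-1)(t^5-1)$, and $r\in\{1,2,3,5\}$.

Suppose that $m\ge2$. By adjunction,
$$2p_a(C_i)-2+C_i\cdot(C-C_i)=-m(m-1)(n-6)/r\le-2,$$
so the $C_i$ are disjoint smooth rational curves. Since $Q_0$ meets $C$ and misses $Q_r$, the map $f^r$ is not the identity on the $C_i$. Its fixed points in $\mathcal X$ are therefore isolated.

If $r=2,3,5$, Newton's identities for $\chi_n$ show that $f^r$ has trace $r$ on $\operatorname{Pic}(\mathcal X)$. By the Lefschetz formula it has $r+2$ fixed points, with multiplicity. But each $C_i$ accounts for at least two, and the fixed points of $f$ lie off $C$. This gives $2r+1\le r+2$, which is false.

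So $r=1$, and $f|_C$ is a Möbius map other than the identity. If it has two fixed points, its multipliers there are $\mu^{\pm1}\ne1$. Adding the two equations (1.4) and using $z+z'+b=1$ gives $\mu+1/\mu=2$, a contradiction.

Otherwise $f|_C$ is $\zeta\mapsto\zeta+1$. After translating $\zeta$, we have $x=z+u(\zeta)$ on $C$, with $u=c/\zeta+O(\zeta^{-3})$ and $c\neq0$. The formula for $f$ gives
$$(z+b)u(\zeta+1)+z\,u(\zeta-1)+u(\zeta+1)u(\zeta-1)=u(\zeta).$$
The terms in $\zeta^{-1}$ give $2z+b=1$, and then the terms in $\zeta^{-3}$ give $c=0$. Hence $m=1$. ∎

## §2. The Invariant Cubic

Suppose that $C$ exists. Let $\eta$ be a meromorphic 2-form with divisor $-C$, and define $\delta$ by $f^*\eta=\delta\eta$.

The curve $C$ is connected because $H^1(\mathcal X,K)=0$. By adjunction it is a smooth elliptic curve, a polygon of rational curves (possibly a single nodal curve), or a curve of *additive type*. The additive types are a cuspidal rational curve, two simply tangent smooth rational curves, and three smooth rational curves meeting transversally at one point.

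We use the classical group law on such curves (see [D, §1.1 and Appendix]). Distinct smooth points of $C$ are not linearly equivalent. Integration of the residue of $\eta$ identifies $\operatorname{Pic}^0(C)$ with $\mathbf C/\Lambda$, where $\Lambda$ has rank $2,1,0$ in the three cases. On this group $f$ acts as multiplication by $\delta$.

Since $K\cdot C_i>0$, no $Q_k$ is a component of $C$. So $Q_k$ meets $C$ in one smooth point $\tau_k$, and
$$\tau_0,\dots,\tau_n\ \text{ are distinct.}\tag{2.1}$$
If $r\le3$, the five distinct curves in (1.1) cannot be components of $C$ either. In that case $\Sigma_k$ meets $C$ in one smooth point $\sigma_k$.

**Theorem 2.1.** *The curve $C$ has additive type. Moreover $r\le 3$, $r\mid n$, $\chi_n(\delta)=0$ and $\delta^r\ne1$.*

*Proof.* Put $\theta=\tau_r-\tau_0$, a nonzero element of $\operatorname{Pic}^0(C)$, and put $\psi=\chi_n/(t^r-1)$. Restricting the relation $\chi_n(f_*)Q_0\sim0$ to $C$ gives $\psi(\delta)\theta=0$.

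If $\delta=1$, then $\psi(1)=(6-n)/r$, so $\tau_{n-6}-\tau_0=\frac{n-6}{r}\,\theta=0$. This contradicts (2.1), so $\delta\ne1$. It follows that $C$ is not elliptic, for then $f|_C$ would have order at most 6, again contradicting (2.1).

If $\delta=-1$ and $r\le2$, then (1.2) gives
$$\tau_0-\sigma_3=(\sigma_1-\sigma_3)+(\sigma_2-\sigma_4)=(1+\delta)(\sigma_1-\sigma_3)=0 .$$
This is impossible, since $Q_0$ misses $\Sigma_3$. Polygons are thereby excluded: on a polygon, $\delta\ne1$ forces $\delta=-1$, so $f$ reflects the polygon and $r\le2$.

Thus $C$ has additive type, $r\le3$, $r\mid n$ and $\psi(\delta)=0$. The remaining possibility with $\delta^r=1$ is that $r=3$ and $\delta$ is a primitive cube root of unity. Then $\delta$ would be a double root of $\chi_n$, whereas $\chi_n'(\delta)=-(n+3)\delta$. ∎

The unique singular point $s$ of $C$ is fixed, and we write $s=(z,z)$. Each $C_i-\{s\}$ is an affine line on which $f^r$ has one fixed point. Let $\zeta$ be the primitive of the residue of $\eta$ which vanishes at these $r$ points. Then $\zeta\circ f=\delta\zeta$, the point $s$ is $\zeta=\infty$, and the sum of $\zeta$ over a fiber of $x|_C$ is constant.

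From now on $\sigma_k$ and $\tau_k$ also denote the $\zeta$-coordinates of these points. By (1.2) and (2.1) we have $\sigma_0\ne0$. Scaling so that $\sigma_0=1$, we read from (1.2) that
$$\sigma_k=\delta^k,\qquad\tau_k=\delta^k\tau_0,\qquad \tau_0=\delta+\delta^2-\delta^4,\qquad\tau_n=\delta^3+\delta^2-1.\tag{2.2}$$
Number the components so that $\tau_k\in C_k$, with indices modulo $r$. By (1.2), a general fiber of $x|_C$ consists of a point of $C_0$ and a point of $C_1$. In particular $\sigma_k\in C_{k+1}$, and if $r=3$, then $x\equiv z$ on $C_2$.

## §3. Roots of $\chi_n$

**Theorem 3.1.** *If $\delta$ is a root of unity, then $(a,b)\in\mathcal E$.*

*Proof.* Let $k$ be the order of $\delta$, and let $l$ be the remainder of $n$ modulo $k$. Then $\chi_l$ vanishes at $\delta$, and hence at its conjugate $e^{i\theta}$, where $\theta=2\pi/k$. With $\phi=(l+2)\theta/2$, this says that
$$2\sin\theta\cos\phi=\sin(\phi-2\theta).$$
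Suppose that $l\ge7$. Since $k>l$, we have $2\theta<\phi-2\theta<\pi$ and $\phi<3\pi/2$. The right side is positive, so $\phi<\pi/2$. But then the left side is less than $\sin2\theta$ and the right side is greater. Hence $l\le6$.

Writing $\Phi_j$ for the cyclotomic polynomials, the quotients $\chi_l/(t-1)$ for $l=0,\dots,6$ are
$$\Phi_2\Phi_3,\quad\Phi_5,\quad\Phi_2\Phi_8,\quad\Phi_3\Phi_{12},\quad\Phi_2\Phi_{18},\quad\Phi_{30},\quad\Phi_1^2\Phi_2\Phi_3\Phi_5 .$$
By (2.1), no integer in $[1,n]$ is divisible by both $k$ and $r$. Since $l<n$, we have $k\le n$, so $r\nmid k$. This excludes $k=12,18,30$. If $k\le5$, then $\delta$ is a root of $\chi_n-\chi_6=t^7(t^3-t-1)(t^{n-6}-1)$. So both $k$ and $r$ divide $n-6$, which is also excluded. Hence $k=8$ and $r=3$.

On $C_0$, the function $x-z$ is now a multiple of $1/(\zeta-\sigma_2)$, and $x$ takes the values $-a,-b,0$ at $\tau_0,\tau_n,\sigma_5$. By (1.3) and (2.2),
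$$z=\frac{z+a}{z+b}=\frac{\tau_n-\sigma_2}{\tau_0-\sigma_2}=-\frac1\delta,\qquad\frac{z+a}{z}=\frac{\sigma_5-\sigma_2}{\tau_0-\sigma_2}=-\delta .$$
So $(a,b)=(1+t,t-t^{-1})$ with $t=1/\delta$. ∎

## §4. A Surface without Invariant Curves

**Proposition 4.1.** *If $f$ has an invariant curve, then $(b-1)^2+4a$ is a square in $\mathbf Q(a,b)$.*

*Proof.* A field automorphism of $\mathbf C$ which fixes $a$ and $b$ preserves the unique invariant curve, and hence its unique singular point $(z,z)$. So (1.3) has a root in $\mathbf Q(a,b)$. ∎

*Proof of Theorem A.* Define rational functions of $(a,b)$ by $x_0=-a$, $x_1=0$ and
$$(x_{k-1}+b)\,x_{k+1}=x_k+a .$$
At $(a,b)=(-9,2)$ their values and derivatives modulo 23 are given below. Each column follows from the preceding two by the recurrence and its derivatives.

| $k$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
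| $x_k$ | 9 | 0 | −5 | −7 | −10 | −10 | 11 | −6 | −10 | −1 | 7 | −2 | 9 |
| $\partial_ax_k$ | −1 | 0 | 8 | −7 | 6 | 8 | 10 | 7 | 3 | 3 | 5 | −11 | −1 |
| $\partial_bx_k$ | 0 | 0 | −10 | 10 | −4 | 11 | 6 | −4 | −2 | 7 | 4 | −3 | 10 |

The denominators $x_k+b$, $k\le10$, are nonzero modulo 23. The pair $(x_{11}+b,\ x_{12}+a)$ vanishes modulo 23, and its Jacobian matrix $\left(\begin{smallmatrix}-11&-2\\0&10\end{smallmatrix}\right)$ is invertible. By Hensel's lemma it has a zero $(a,b)\in\mathbf Z_{23}^2$ congruent to $(-9,2)$. Embedding the field $\mathbf Q(a,b)$ in $\mathbf C$, we obtain a point of $\mathcal V_{11}$.

Now $(b-1)^2+4a\equiv-9^2$, and $-1$ is not a square modulo 23. By Proposition 4.1 there is no invariant curve. ∎

## §5. Rotation Domains

**Lemma 5.1.** *The multipliers at $s$ are $(\mu^2,\mu^3)$, $(\mu,-\mu^2)$ or $(\mu,\omega\mu)$, according as $r=1,2$ or $3$. Here $\mu^r=\delta^{-r}$, and $\omega$ is a primitive cube root of unity.*

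*Proof.* The function $w=1/\zeta$ is a parameter on each branch at $s$, and $w\circ f=w/\delta$. At a cusp, the cotangent space is spanned by $w^2$ and $w^3$. If $r=2$, then $f$ exchanges two branches $v=\pm u^2$, so the normal multiplier is minus the square of the tangential one. If $r=3$, then $Df$ permutes three lines cyclically and $Df^3=\delta^{-3}\,\mathrm{Id}$. ∎

**Theorem 5.2.** *If $|\delta|=1$ and $\delta$ is not a root of unity, then $s$ is the center of a rank 1 rotation domain.*

*Proof.* Siegel's theorem [Z] says that a holomorphic germ with linear part $\operatorname{diag}(\mu_1,\mu_2)$, $|\mu_1|=|\mu_2|=1$, is linearizable if there are $c,\nu>0$ with
$$|\mu_1^i\mu_2^j/\mu_l-1|\ge c\,(i+j)^{-\nu}\qquad(i,j\ge0,\ \ i+j\ge2,\ \ l=1,2).$$
By Lemma 5.1, each quotient $\mu_1^i\mu_2^j/\mu_l$ is either $-1$ or of the form $\epsilon\mu^k$, with $\epsilon^6=1$ and $1\le k\le3(i+j)$. We have $|\epsilon\mu^k-1|\ge|\mu^{6k}-1|/6$. Since $\mu$ is algebraic and not a root of unity, Baker's theorem [B] gives $|\mu^N-1|\ge c'N^{-\nu}$ for all $N\ge1$, with $c'>0$. So $f$ is linearizable at $s$. Both $\mu_1^6$ and $\mu_2^6$ are positive powers of $\mu$, so the rank is 1. ∎

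## §6. Real Mappings of Maximal Entropy

**Theorem 6.1.** *If $\delta=\lambda_n^{\pm1}$, then $a$ and $b$ are real, and $f_R$ has entropy $\log\lambda_n$.*

By the symmetry of §1 we may assume that $\delta=1/\lambda_n$. Put $x_k=x(\tau_k)$, so that $q_k=(x_k,x_{k+1})$, $x_0=x_{n+1}=-a$ and $x_n=-b$. We first locate the remaining $x_k$.

**Lemma 6.2.** *The numbers $a,b,z,x_k$ are real and finite. Let $0<k<n$. If $r=1$, then $-b<-a<x_3$, and $x_k<-b$ for $k\ne3$. If $r>1$, then $-a<z<-b<0$, and the indices $k$ are distributed as follows.*

| | $x_k<-a$ | $x_k=z$ | $x_k>-b$ |
|---|---|---|---|
| $r=2$ | $2$ and $3,5,\dots,n-1$ | none | $1$ and $4,6,\dots,n-2$ |
| $r=3$ | $4,7,\dots,n-2$ | $2,5,\dots,n-1$ | $1$ and $3,6,\dots,n-3$ |

*Proof.* By (2.2), all $\tau_k$ are positive, $\tau_0-1=(1-\delta)\tau_n$, and $1-\tau_1=(1-\delta^2)(1-\delta^3)$. Hence
$$\tau_k>\sigma_k>\tau_{k+1}\quad\text{for all }k.\tag{6.1}$$
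The poles of $x|_C$ are $\sigma_2$ and $\sigma_3$, so the $x_k$ are finite.

The two points in a fiber of $x|_C$ have coordinates with sum $c=\sigma_2+\sigma_3$. So there is a Möbius map $M$ such that $x=M((\zeta-c/2)^2)$ if $r=1$, while $x=M(\zeta)$ on $C_0$ and $x=M(c-\zeta)$ on $C_1$ if $r>1$. The circle $M(\mathbf{RP}^1)$ contains $0,\infty,-a,-b,z$ and all $x_k$. It is thus a line through $0$, and $z=(z+a)/(z+b)$ is real and nonzero. So this line is $\mathbf R$.

Now let $\zeta$ decrease from $+\infty$. If $r=1$, then $x$ moves monotonically around $\mathbf{RP}^1$, taking the values $z,-a,-b,0,\infty$ at $\zeta=\infty,\tau_0,\sigma_0,\tau_1,\sigma_2$. At $c/2$, before completing the circle, it turns back, and it passes $\infty,0,-b$ at $\sigma_3,\sigma_5,\tau_n$. Thus $z+a$ and $z+b$ have the same sign, so $z>0$ and $0<-b<-a<z$.

If $r>1$, then $x$ is monotone on $C_0$ and on $C_1$. On $C_0$ it takes the values $z,-a,\infty,0,-b$ at $\infty,\tau_0,\sigma_{5-r},\sigma_5,\tau_n$. On $C_1$ it takes the values $z,-b,0,\infty,-a$ at $\infty,\sigma_0,\tau_1,\sigma_r,\tau_{n+1}$. Thus $z$ lies between $-a$ and $-b$, so $z<0$ and $-a<z<-b<0$.

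In each case the positions of the $x_k$ are now read off from (6.1). ∎

*Proof of Theorem 6.1.* We identify curves with their real loci. Orient $Q_0,\dots,Q_n$ by increasing slope, and orient $\Sigma_0,\dots,\Sigma_3$ by increasing $u$ in (1.1). Let $V(x)$ be the strict transform of the vertical circle over $x$, oriented upward, so that $V(-b)=\Sigma_0$. We use three facts.

(a) As $x$ increases, the class of $V(x)$ changes only at the $x_k$. It gains $Q_k$ on arriving at $x_k$ and again on leaving, because a small half circle about $q_k$ tends to $Q_k$.

(b) As $x\to\pm\infty$, the circle $V(x)$ tends to $\mp\Sigma_2-\Sigma_3$.

(c) We have $f(Q_{k-1})=\operatorname{sgn}(x_k+a)\,Q_k$ for $1\le k\le n$, because $\det Df=(y+a)/(x+b)^2$. Also $f(Q_n)=V(-a)$, because the direction of slope $m$ at $p$ goes to $(-a,m)$.

*The case $r=1$.* Let $T=-f_*$ on $H_1(\mathcal X_R;\mathbf R)$. By (c) and Lemma 6.2, $Q_k=T^kQ_0$ for $k\le2$, $Q_k=-T^kQ_0$ for $3\le k\le n$, and $V(-a)=T^{n+1}Q_0$. Sliding $V$ from $-a$ to $-b$, and from $-a$ to $+\infty$, gives
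$$\Sigma_0=(T^{n+1}+T^n-1)Q_0,\qquad(T^3-T^2)\Sigma_0=(T^{n+1}+1-2T^3)Q_0 .$$
Eliminating $\Sigma_0$, we obtain $\chi_n(T)Q_0=0$.

*The cases $r=2,3$.* We make the same computation on a double cover. Let $\Pi\subset\mathcal X_R$ be the closure of the quadrant $\{x>-b,\ y>-b\}$. It is a closed disk, and $f(\Pi)\subset\Pi$ because $a>b>0$. Its interior contains the second fixed point, since $z'=-a/z>0$. Let $I$ be the segment of the diagonal joining the two fixed points. By Lemma 6.2, no $q_k$ lies in $\Pi\cup I$.

Take two copies of $\mathcal X_R$, slit them along $J=I\cup\Sigma_2$, and glue them crosswise. The result is a closed surface $\tilde{\mathcal X}$, branched over the two fixed points. The preimage $\tilde\Pi$ of $\Pi$ is a disk.

The arcs $I$ and $f^{-1}I=\{(1-b+a/y,\ y):z\le y\le z'\}$ form a simple closed curve which goes once around horizontally. Together with the fiber $\{y=\infty\}=\Sigma_2\cup f^{-1}\Sigma_2$, it cuts $\mathcal X_R$ into a lower region and an upper region. Their common boundary is $J\cup f^{-1}J$. So $f_R$ lifts to a homeomorphism $\tilde f$ which preserves the sheets over the lower region and exchanges them over the upper one. Let $T=\tilde f_*$ act on $H_1(\tilde{\mathcal X};\mathbf R)=H_1(\tilde{\mathcal X},\tilde\Pi;\mathbf R)$.

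A loop, or an arc with ends in $\Pi$, which does not cross $J$ defines a class, namely its lift to the first sheet minus its lift to the second. We apply this to the following curves:

- the circles $Q_k$, and the circles $V(x)$ with $x\le-a$;
- the part $-\infty\le y\le-b$ of $V(x)$, for $x\ge-b$;
- the part $-\infty\le u\le0$ of $\Sigma_0,\dots,\Sigma_3$.

The omitted parts lie in $\Pi$. The arc $\Sigma_2$ runs along the slit, and we take it as a limit from the second quadrant. The limit from the fourth quadrant is then $-\Sigma_2$. Fact (a) is unchanged for $x\le-a$ and for $x\ge-b$, while (b) becomes $V(\pm\infty)=\Sigma_2-\Sigma_3$.

The arc $\Sigma_0$ lies in the lower region, so $T\Sigma_0=\Sigma_1$. The side $y\to-\infty$ of $\Sigma_1$ is in the lower region and maps to the second quadrant, so $T\Sigma_1=\Sigma_2$. The chosen side of $\Sigma_2$ is in the upper region, so $T\Sigma_2=-\Sigma_3$. Hence
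$$V(\pm\infty)=(T^3+T^2)\Sigma_0 .$$

The point $q_{k-1}$ is in the lower region if $x_k\le z$. We claim that it is in the upper region if $x_k\ge-b$. At a height $y\in[-b,z')$, the lower region is the arc running rightward from $(y,y)$ to $f^{-1}(y,y)$. Along this arc the second coordinate of $f$ decreases to $y$. So the arc maps into $\Pi$, and it cannot contain $q_{k-1}$. The claim follows, since the lower region has no points of height $\ge z'$.

Thus (c) becomes $TQ_n=V(-a)$ and $TQ_{k-1}=\pm Q_k$, with the plus sign exactly when $x_k=z$. By Lemma 6.2, for $0\le k\le n$,
$$Q_k=T^kQ_0\ \text{ if }r\mid k,\qquad Q_k=-T^kQ_0\ \text{ otherwise.}$$
Put $\kappa=2T^2$ if $r=2$ and $\kappa=0$ if $r=3$, and consider the polynomial
$$G=1+2T^r+2T^{2r}+\dots+2T^{n-r}+T^n=(T^n-1)\frac{T^r+1}{T^r-1}.$$
Sliding $V$ from $-a$ to $-\infty$, and from $-b$ to $+\infty$, gives
$$\begin{aligned}(T^3+T^2)\Sigma_0&=TQ_n-Q_0-2\sum_{x_k<-a}Q_k=(TG-T-1-\kappa)Q_0,\\(T^3+T^2-1)\Sigma_0&=Q_n+2\sum_{x_k>-b}Q_k=(G-2T-1-\kappa)Q_0 .\end{aligned}$$
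Subtracting, we find $\Sigma_0=((T-1)G+T)Q_0$. Substituting this in the first relation shows that $Q_0$ is annihilated by the polynomial
$$(T^4-T^2-T)G+T^4+T^3+T+1+\kappa=\frac{T^r+1}{T^r-1}\,\chi_n(T).$$

*Conclusion.* In every case, $\mathbf R[T]Q_0$ is annihilated by a polynomial of degree $n+4$ with roots $\lambda_n$ and $\lambda_n^{-1}$. This space contains the $n+4$ classes $Q_0,\dots,Q_n,\Sigma_1,\Sigma_2,\Sigma_3$.

These classes satisfy at most one linear relation. Indeed, remove the corresponding curves from $\mathcal X_R$, together with $\Pi\cup I$ if $r>1$. What remains is a connected plane domain. By the exact sequence of the pair, every relation is a multiple of the boundary of this domain (of the difference of its two lifts, if $r>1$).

So the minimal polynomial of $T$ on $\mathbf R[T]Q_0$ has degree at least $n+3$, and one of $\lambda_n^{\pm1}$ is an eigenvalue. By Manning's theorem [Ma], the entropy of a continuous self-map of a compact manifold is at least the logarithm of its spectral radius on $H_1$. Entropy is unchanged by inversion, and by passing to a factor with finite fibers [Bo, Theorem 17]. Hence $\log\lambda_n\le h(f_R)\le h(f)=\log\lambda_n$. ∎

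## §7. Proof of Theorem B

By Theorems 2.1 and 3.1, $\delta$ is a root of $\chi_n$ and is not a root of unity.

Suppose that $|\delta|=1$. Then (i) holds by Theorem 5.2. If $a$ and $b$ were real, complex conjugation would preserve $C$, and $\delta$ would be real, hence $\pm1$. So (ii) fails.

Otherwise we may assume that $\delta=1/\lambda_n$. A fixed point on $C$ has a multiplier off the unit circle, by Lemma 5.1 and the relation $\zeta\circ f=\delta\zeta$. A fixed point off $C$ has Jacobian $\delta$. So (i) fails.

By Theorem 6.1, $f_R$ has the same entropy as $f$. A $C^\infty$ diffeomorphism of a compact manifold has a measure of maximal entropy [N], and a positive entropy automorphism of a projective surface has only one [C], [DS]. So this measure is carried by $\mathcal X_R$.

By Lemma 5.1, $s$ is attracting for $f^{-1}$. Its basin $\mathcal B$ is open and contains all of $C$ except the cycle $\{\zeta=0\}$. The measure is ergodic with positive entropy, so by Poincaré recurrence it is supported in the compact invariant set $Z=\mathcal X_R-\mathcal B$. It remains to show that $Z$ has zero area.

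On $\mathcal X_R-C$ the map $f$ multiplies the smooth area $|\eta|$ by $\delta<1$. So for each compact $L\subset\mathcal X_R-C$, the areas of the sets $f^kL$, $k\ge0$, have finite sum. By the Borel–Cantelli lemma, almost every backward orbit accumulates only on $C$. For a point of $Z$, such an orbit must converge to the cycle $\{\zeta=0\}$.

At this cycle $f^{-r}$ has the multiplier $\delta^{-r}>1$. By the center-stable manifold theorem [S], the real points whose backward orbits stay near the cycle lie on finitely many $C^1$ arcs. So almost all of $Z$ lies on countably many arcs, and $Z$ has zero area. ∎

## Appendix. The Four Exceptional Maps

*Proof of Theorem C.* Let $t^4=-1$, $a=1+t$ and $b=t-t^{-1}$. Substitution shows that $f$ cyclically permutes the lines
$$y=-t(x+a),\qquad y=-t,\qquad x=-t .$$
The points $p$ and $q$ lie on the first line only. There $f^3$ is $x\mapsto-t/(t^2x+t^3+1)$, which multiplies the coordinate $\rho=(x+t)/(t^2x+1)$ by $t^3$. We have
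$$\frac{\rho(p)}{\rho(q)}=\frac{t^3+t^2-1}{t+t^2-t^4}=t^2 .$$
So $q$ reaches $p$ at the least $n$ with $3\mid n$ and $n\equiv2\pmod 8$, which is $18$.

Since $a$ is not real, (ii) fails. At $(-t,-t)$ the multipliers are the roots of unity $\omega^{\pm1}t$, so this point is not the center of a rotation domain. We show that $f$ is not even formally linearizable at the other fixed point $(a/t,a/t)$.

Extend the 2-adic absolute value to $\mathbf C$, and use $|\cdot|$ and "integral" in this sense. Write $\equiv$ for equality in the residue field. Then $|a|<1$ and $t\equiv1$. Choose $\pi$ with $\pi^2=a$. By (1.4) the multipliers satisfy $\mu_1+\mu_2=1/a$ and $\mu_1\mu_2=1/t$. We may therefore number them so that $a\mu_1\equiv a/\mu_2\equiv1$.

Suppose that $f$ is formally conjugate to $L(u,v)=(\mu_1u,\mu_2v)$, and write $x=a/t+\xi(u,v)$. With $N=L$, the formula for $f$ becomes
$$\xi=a\,(\xi\circ N)+(a/t)\,(\xi\circ N^{-1})+(\xi\circ N)(\xi\circ N^{-1}).\tag{A.1}$$
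Give $u^iv^j$ the weight $i-j$, and let $\xi_m$ be the part of $\xi$ of weight $m$. Since neither eigenvector is vertical, we may take $\pi^{-3}\xi_1$ and $\pi^{-3}\xi_{-1}$ as new coordinates. This change commutes with every map $(u,v)\mapsto(cu,v/c)$, and $L^8$ is such a map. So (A.1) now holds with $\xi_1=\pi^3u$, $\xi_{-1}=\pi^3v$ and
$$N=(\mu_1uA,\ \mu_2vB),\qquad N^{-1}=(u\hat A/\mu_1,\ v\hat B/\mu_2),\qquad N^8=L^8 .$$
Here $A,B,\hat A,\hat B$ are power series in $w=uv$ with constant term 1.

We claim that $A$, $B$, $W:=\xi_0/\pi^2$ and $\xi_m/\pi^{4|m|-1}$ $(m\ne0)$ have integral coefficients. Assume this for the terms of $N$ and $\xi$ of degree less than $d$. These terms contribute multiples of $\pi^{e(i)}$ to $\xi_i\circ N$ and to $\xi_{-i}\circ N^{-1}$, where
$$e(i)=2i-1\ \ (i>0),\qquad e(0)=2,\qquad e(i)=6|i|-1\ \ (i<0).$$
So in degree $d$ and weight $m$, the product in (A.1) is a sum of multiples of $\pi^{e(i)+e(i-m)}$. For $m\ne0$ the least exponent is $2|m|+1$, attained only when $\{i,i-m\}=\{0,|m|\}$. For $m=0$ it is $2$, attained only when $i=1$. The contributions of lower coefficients to the other terms of (A.1) are divisible by the same power of $\pi$.

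If $m\ne\pm1$, the new coefficient of $\xi_m$ appears with a factor $1-a\nu-a/(t\nu)$, where $|\nu|=|a|^{-m}$. This factor has absolute value $1$ for $m=0$, and $|\pi|^{2-2|m|}$ otherwise. If $m=\pm1$, the new coefficient of $A$ or $B$ appears with the factor $\pm\pi^3a(\mu_1-\mu_2)$, of absolute value $|\pi|^3$. The claim follows by induction.

Divide the parts of (A.1) of weights $0,1,-1$ by $\pi^2$, $\pi^3u$, $\pi^3v$, and pass to the residue field. Writing subscripts $\pm$ for composition with $N^{\pm1}$, we obtain
$$W=wA\hat B,\qquad1=A(1+W_-),\qquad1=\hat B(1+W_+).$$
Thus $wA=W(1+W_+)$ and $w\hat B=W(1+W_-)$. Since $w_+=wAB$ and $B\hat B_+=1$, we also have $(w\hat B)_+=wA$. Hence $W_+(1+W)=W(1+W_+)$, that is, $W_+=W$.

So $A=1/(1+W)$ is invariant under $N$, and the relation $N^8=L^8$ gives $(1+W)^8=1$. This is impossible, since $W=w+\cdots$. ∎
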